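\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{T.unmixed}}
\newtheorem*{thmB}{Theorem \ref{T.bipartite}}
\newtheorem*{thmC}{Theorem \ref{T.CM}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Binomial edge ideals of triangle-free graphs]{Unmixed and Cohen-Macaulay binomial edge ideals of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all triangle-free graphs whose binomial edge ideal is unmixed. They are assembled along a tree, by a single operation, from whiskered complete bipartite graphs and three exceptional graphs on $9$, $12$ and $15$ vertices. It follows that a triangle-free graph with Cohen-Macaulay binomial edge ideal is bipartite, so the classification of Bolognini, Macchia and Strazzanti extends to all triangle-free graphs. The unmixed bipartite graphs are encoded by sets of integers avoiding one pattern. They have a Hamiltonian path and their cut sets are closed under intersection. This answers questions of Bolognini, Macchia and Strazzanti, of LaClair, and of Saha and Sengupta.
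\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $G$ a finite simple graph on $[n]=\{1,\dots,n\}$. The \emph{binomial edge ideal} of $G$, defined in \cite{HHHKR} and \cite{O}, is
\[
J_G=(x_iy_j-x_jy_i : \{i,j\}\in E(G))\subseteq K[x_i,y_i : i\in[n]].
\]
Its minimal primes correspond to the \emph{cut sets} of $G$: the sets $T$ of vertices such that each vertex of $T$ has neighbours in at least two connected components of $G\setminus T$. We call $G$ \emph{unmixed} if $J_G$ is unmixed, and \emph{accessible} if, in addition, every non-empty cut set $T$ has a vertex $t$ such that $T\setminus\{t\}$ is a cut set. The \emph{dual graph} $\mathcal D(J_G)$ has the minimal primes of $J_G$ as vertices; two of them are adjacent when both have height $\operatorname{ht}J_G$ and their sum has height $\operatorname{ht}J_G+1$. If $\mathcal D(J_G)$ is connected, then $G$ is unmixed.

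Our starting point is the main theorem of Bolognini, Macchia and Strazzanti \cite[Theorem 6.1]{BMS18}. Let $F_m$ be the graph on $[2m]$ with edges $\{2i-1,2i\}$ for $1\le i\le m$ and $\{2i,2j-1\}$ for $1\le i<j\le m$. Choose a leaf in each of two graphs. The operation $\ast$ identifies these leaves, while $\circ$ deletes them and identifies their neighbours. The theorem says that for a connected bipartite graph $G$ four conditions are equivalent: $J_G$ is Cohen-Macaulay; $\mathcal D(J_G)$ is connected; $G$ is accessible; and
\begin{equation}\label{E.BMS}
G=G_1\ast\cdots\ast G_k,\ \text{ each $G_i$ being some $F_m$ or some $F_{m_1}\circ\cdots\circ F_{m_r}$ with all $m_j\ge3$.}
\end{equation}

The same authors later proved that Cohen-Macaulayness implies accessibility for every graph \cite[Theorem 3.5]{BMS22}, and they have recently established the converse \cite[Theorem 2.3]{BMS26}. This criterion contains unmixedness as one of its conditions, and it does not describe the graphs that satisfy it. For triangle-free graphs, Saha and Sengupta \cite[Theorem 4.2]{SS} showed that Cohen-Macaulayness forces the girth to be four or infinite, and they asked whether induced cycles of length at least five can occur \cite[Question 5.5]{SS}. Unmixedness has been less well understood, even for bipartite graphs. Families of examples are constructed in \cite[Section 2]{BMS18}, and it is suggested in \cite[Remark 5.6]{BMS18} that the cut sets of an unmixed bipartite graph might be closed under intersection. LaClair \cite{L} asked whether every unmixed bipartite graph is of K\"onig type.

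We extend the classification in two directions at once: from bipartite to triangle-free graphs, and from Cohen-Macaulay to unmixed ideals. This settles the three questions above. The \emph{core} of a graph is the subgraph induced on the vertices that are not leaves, and a \emph{port} is the neighbour of a leaf.

\smallskip
\textbf{Basic blocks:} For $n\ge5$, let $M_n$ be the graph on $[n]$ with edges $\{1,2\}$, $\{n-1,n\}$, and $\{i,j\}$ for $2\le i<j\le n-1$ with $j-i$ odd. Thus $M_5$ is a path, $M_6=F_3$, and the other $M_n$ are the graphs of \cite[Example 2.2]{BMS18}. Next, let $(\alpha_1,\dots,\alpha_5)$ be one of
\[
(0,0,1,1,1),\qquad(0,1,1,1,1),\qquad(1,1,1,1,1),
\]
with indices modulo $5$. Take disjoint independent sets $V_1,\dots,V_5$ with $|V_i|=\alpha_{i-1}+\alpha_{i+1}$, put all edges between $V_i$ and $V_{i+1}$, and attach a leaf to all but $\alpha_i$ vertices of $V_i$. This gives the graphs $\Pi_9,\Pi_{12},\Pi_{15}$ of Figure \ref{F.blocks}. In $\Pi_9$ we write $V_1=\{d\}$, $V_2=\{d'\}$, $V_3=\{a'\}$, $V_4=\{s,y\}$, $V_5=\{a\}$, the ports being $d,d',s$. We denote by $\Theta$ the core of $\Pi_9$, a $5$-cycle with one vertex doubled.

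The \emph{basic blocks}, or simply \emph{blocks}, are the graphs $M_n$ and $\Pi_9,\Pi_{12},\Pi_{15}$. All their ports are called \emph{thick}, except for the ports of $M_5$ and $M_6$ and the ports $d,d'$ of $\Pi_9$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=.6pt]
\foreach \x in {0,4.5,9}{
\begin{scope}[xshift=\x cm]
\foreach \t in {18,90,162,234,306}{\draw (\t:1.3)--({\t+72}:1.3); \fill (\t:1.3) circle (1.7pt);}
\foreach \t in {90,234,306}{\draw (\t:1.3)--(\t:1.8); \fill (\t:1.8) circle (1.7pt);}
\end{scope}}
\draw (18:1.3)--(90:.7)--(162:1.3); \fill (90:.7) circle (1.7pt);
\node[above right] at (90:1.3) {$s$}; \node[below] at (90:.7) {$y$};
\node[left] at (162:1.3) {$a$}; \node[right] at (18:1.3) {$a'$};
\node[left] at (234:1.3) {$d$}; \node[right] at (306:1.3) {$d'$};
\begin{scope}[xshift=4.5cm]
\draw (18:1.3)--(90:.7)--(162:1.3)--(234:.7)--(306:.7)--(18:1.3);
\draw (234:.7)--(306:1.3) (306:.7)--(234:1.3) (90:.7)--(90:.2);
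\foreach \t in {90,234,306}{\fill (\t:.7) circle (1.7pt);}
\fill (90:.2) circle (1.7pt);
\end{scope}
\begin{scope}[xshift=9cm]
\foreach \t in {18,90,162,234,306}{
\draw (\t:1.3)--({\t+72}:.7)--(\t:.7)--({\t+72}:1.3); \fill (\t:.7) circle (1.7pt);}
\foreach \t in {18,162}{\draw (\t:1.3)--(\t:1.8); \fill (\t:1.8) circle (1.7pt);}
\end{scope}
\end{tikzpicture}
\caption{The blocks $\Pi_9$, $\Pi_{12}$ and $\Pi_{15}$}\label{F.blocks}
\end{figure}

\textbf{Operation $\bowtie$:} For $i=1,2$, let $p_i$ be a port of a graph $G_i$, with leaf $f_i$. The graph $G_1\bowtie G_2$ is obtained by deleting $p_1,f_1,p_2,f_2$ and joining every remaining neighbour of $p_1$ to every remaining neighbour of $p_2$. Apart from the leaves, this is the composition in Cunningham's split decomposition \cite{C}.

\smallskip
\textbf{Trees of blocks:} A \emph{tree of blocks} $\tau$ consists of finitely many disjoint blocks and a set of disjoint pairs of ports, called \emph{links}, which connect the blocks in a tree. Applying $\bowtie$ at every link gives a graph $G(\tau)$. A port $p$ of a block $\beta$ is \emph{heavy} if one of the following holds:
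\begin{itemize}
\item[(H1)] $p$ is thick;
\item[(H2)] $\beta=M_5$ and the other port of $\beta$ is linked to a block that is not a copy of $M_5$;
\item[(H3)] $\beta=\Pi_9$, $p$ is one of $d,d'$, and the other one is linked to a heavy port.
\end{itemize}
The recursion in (H3) moves away from $p$ in the tree, so it terminates. We call $\tau$ \emph{admissible} if no link consists of two heavy ports.

\smallskip
The connected unmixed triangle-free graphs with at most four vertices are paths. Our main result describes all the others.

\begin{thmA}
Let $G$ be a connected triangle-free graph with at least five vertices. Then $J_G$ is unmixed if and only if $G\cong G(\tau)$ for an admissible tree of blocks $\tau$.
\end{thmA}

For bipartite graphs the answer has a closed form. Given $W\subseteq\{2,\dots,n-4\}$, let $G_{n,W}$ be the graph on $[n]$ in which $i<j$ are adjacent if and only if $j-i$ is odd and $\{i,i+2,\dots,j-3\}\subseteq W$. For $j=i+1$ this set is empty, so $1,2,\dots,n$ is a Hamiltonian path. Consider the condition
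\begin{equation}\label{E.star}
k-2\in W\ \text{ and }\ k+2\in W\quad\Longrightarrow\quad k\in W.\tag{$\star$}
\end{equation}

\begin{thmB}
Let $G$ be a connected graph with $n\ge2$ vertices which is bipartite or, more generally, has no triangle and no induced $\Theta$. Then $J_G$ is unmixed if and only if $G\cong G_{n,W}$ for some $W$ satisfying \eqref{E.star}.
\end{thmB}

Finally, we obtain the triangle-free version of \cite[Theorem 6.1]{BMS18}.

\begin{thmC}
For a connected triangle-free graph $G$ with $n\ge2$ vertices, the following are equivalent:
\begin{itemize}
\item[\rm a)] $J_G$ is Cohen-Macaulay;
\item[\rm b)] $\mathcal D(J_G)$ is connected and $G$ has no induced $\Theta$;
\item[\rm c)] $G$ has the form \eqref{E.BMS};
\item[\rm d)] $G$ is accessible;
\item[\rm e)] $G\cong G_{n,W}$, where $W$ satisfies \eqref{E.star} and contains no two consecutive integers.
\end{itemize}
In particular, these conditions force $G$ to be bipartite.
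\end{thmC}

The condition on $\Theta$ in b) cannot be dropped, see Example \ref{Ex.dual}.

Section \ref{S.separators} contains the main step, Theorem \ref{T.uniform}, which restricts how a minimal separator of an unmixed triangle-free graph can be attached to its components. In Section \ref{S.blocks} we deduce that the only such graphs that cannot be split further are the basic blocks. Section \ref{S.gluing} studies unmixedness under $\bowtie$, and Section \ref{S.chains} treats the graphs $G_{n,W}$. The three theorems and their applications are proved in Section \ref{S.main}. The field $K$ is arbitrary throughout.

\section{Minimal separators of unmixed graphs}\label{S.separators}

From now on $G$ is connected. We identify a set of vertices with the subgraph it induces. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ is \emph{complete} to $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$. Let $c_G(T)$ be the number of components of $G\setminus T$ and put
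\[
\delta_G(T)=|T|+1-c_G(T).
\]
By \cite[Section 3]{HHHKR} and \cite[Lemma 2.5]{RR}, $G$ is unmixed if and only if $\delta_G(T)=0$ for every cut set $T$. The next fact is known, see \cite[Lemma 3.1]{BMRS}.

\begin{lemma}\label{L.delta}
If $G$ is unmixed, then $\delta_G(T)\ge0$ for every $T\subseteq V(G)$, with equality exactly when $T$ is a cut set.
\end{lemma}

\begin{proof}
If $T$ is not a cut set, some $t\in T$ satisfies $c_G(T\setminus\{t\})\ge c_G(T)$. Then $\delta_G(T)>\delta_G(T\setminus\{t\})$, and we conclude by induction on $|T|$.
\end{proof}

A component $C$ of $G\setminus S$ is \emph{full} if $N(C)=S$. A set $S$ with at least two full components is a \emph{minimal separator}; clearly it is a cut set. Minimal separators arise as follows:
\begin{equation}\label{E.sep}
\begin{gathered}
\text{if $X\ne\emptyset$ is connected and $D$ is a component of $G\setminus N[X]$,}\\
\text{then $N(D)$ is a minimal separator contained in $N(X)$.}
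\end{gathered}
\end{equation}
Indeed, both $D$ and the component of $G\setminus N(D)$ containing $X$ are full.

Let $S$ be a minimal separator. For $U\subseteq S$, let $\nu(U)$ be the number of non-full components $C$ of $G\setminus S$ with $N(C)\subseteq U$. We call $U$ \emph{tight} if $\nu(U)=|U|$. A vertex of $S$ is a \emph{top vertex} if it has no neighbour in a non-full component.

\begin{lemma}\label{L.top}
Let $S$ be a minimal separator of an unmixed graph $G$. Then $\nu(U)\le|U|$ for all $U\subseteq S$, unions of tight sets are tight, and $S$ has a top vertex.
\end{lemma}

\begin{proof}
For $U\subsetneq S$ we have $c_G(U)=\nu(U)+1$. By Lemma \ref{L.delta}, $\nu(U)\le|U|$, with equality if $U$ is a cut set. Moreover $\nu(S)\le c_G(S)-2=|S|-1$. If $U,U'$ are tight, then
\[
\nu(U\cup U')\ge\nu(U)+\nu(U')-\nu(U\cap U')\ge|U\cup U'|,
\]
so $U\cup U'$ is tight. If $C$ is a non-full component, then $N(C)$ is a cut set by \eqref{E.sep}, applied with a full component as $X$; hence it is tight. The union of these sets $N(C)$ is therefore tight, so it is not $S$. Any vertex of $S$ outside this union is a top vertex.
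\end{proof}

The following lemma does not require $G$ to be triangle-free.

\begin{lemma}\label{L.key}
Let $S$ be a minimal separator of an unmixed graph $G$, let $u$ be a top vertex and $E$ a full component. Let $g\in E$ be a neighbour of $u$, and assume that $Z=S\setminus N(g)$ is non-empty. Put $B=N(Z)\cap E$. Then:
\begin{itemize}
\item[\rm a)] $B\subseteq N(g)$;
\item[\rm b)] $E\setminus B$ has $|B|+1$ components;
\item[\rm c)] $S\setminus(Z\cup\{u\})$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a full component $C\ne E$, and let $D$ be the component of $G\setminus N[g]$ containing $C$. Then $Z\subseteq D$. By \eqref{E.sep}, $T=N(D)$ is a cut set contained in $N(g)$. Thus $T=U\cup T_E$, where $U=S\setminus Z$ and $T_E\subseteq E$.

Let $e$ be the number of components of $E\setminus T_E$, and let $e'$ be the number of those not contained in $D$. Since $c_G(S\cup T_E)=|S|+e$, Lemma \ref{L.delta} gives $e'\le e\le|T_E|+1$. Since $u\in U$ is a top vertex, $\nu(U)=\nu(U\setminus\{u\})\le|U|-1$.

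A component of $G\setminus T$ other than $D$ does not meet $S$. Hence it is either a component of $G\setminus S$ whose neighbourhood lies in $U$, or a component of $E\setminus T_E$. Therefore
\[
|U|+|T_E|+1=c_G(T)=1+\nu(U)+e'\le1+(|U|-1)+(|T_E|+1).
\]
All the inequalities must be equalities. This gives c) and $e'=e=|T_E|+1$. In particular $D\cap E=\emptyset$, so $T_E=N(D)\cap E=N(Z)\cap E=B$. Now a) and b) follow.
\end{proof}

Call a full component $E$ of $G\setminus S$ \emph{uniform} if $N(S)\cap E$ is complete to $S$.

\begin{theorem}\label{T.uniform}
Let $G$ be unmixed and triangle-free. Every minimal separator of $G$ is an independent set, and at most one of its full components is not uniform.
\end{theorem}

\begin{proof}
Let $S$ be a minimal separator and $u$ a top vertex. For a full component $E$, the set $A_E=N(u)\cap E$ is non-empty and independent. We first note that
\[
Z_E=S\setminus N(g)
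\]
does not depend on $g\in A_E$. Indeed, suppose that $Z=S\setminus N(g)\ne\emptyset$. By Lemma \ref{L.key} a), $N(Z)\cap E$ lies in $N(g)$, so it misses $A_E$. Thus $Z\subseteq S\setminus N(g')$ for every $g'\in A_E$, and equality holds by symmetry. Put $B_E=N(Z_E)\cap E$. Then $A_E$ is complete to $S\setminus Z_E$ and to $B_E$, and it has no neighbour in $Z_E$.

\smallskip
\textbf{Claim 1:} \emph{If $E\ne C$ are full components, then $Z_E\cap Z_C=\emptyset$.}

Suppose that $Z=Z_E\cap Z_C\ne\emptyset$. By Lemmas \ref{L.key} c) and \ref{L.top}, the set $U=S\setminus(Z\cup\{u\})$ is tight. Let $T=U\cup\{u\}\cup B_E\cup B_C$. Among the components of $G\setminus T$ are $|U|$ non-full components of $G\setminus S$, the $|B_E|+1$ components of $E\setminus B_E$, the $|B_C|+1$ components of $C\setminus B_C$, and at least one more meeting $Z$. Hence $c_G(T)\ge|T|+2$, contradicting Lemma \ref{L.delta}.

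\smallskip
\textbf{Claim 2:} \emph{At most one full component $E$ has $Z_E\ne\emptyset$.}

Suppose that $Z_E$ and $Z_C$ are both non-empty. They are disjoint, so $S\setminus\{u\}$ is a union of two tight sets and is tight. Hence there are $|S|-1$ non-full components, and $E,C$ are the only full ones. Each vertex of $S$ is complete to $A_E$ or to $A_C$, so it is not adjacent to $u$. It follows that $N(u)=A_E\cup A_C$; call this set $S'$.

Choose edges $\{z,w\}$ and $\{z',w'\}$ with $z\in Z_E$, $w\in B_E$, $z'\in Z_C$, $w'\in B_C$. These four vertices lie outside $N[u]$. Let $D$ and $D'$ be the components of $G\setminus S'$ containing $\{z,w\}$ and $\{z',w'\}$, respectively. The vertices $w,z'$ are complete to $A_E$ and have no neighbour in $A_C$, while $z,w'$ are complete to $A_C$ and have no neighbour in $A_E$. So $D$ and $D'$ are full. Since $\{u\}$ is also full, $S'$ is a minimal separator.

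Let $p$ be a top vertex of $S'$. By symmetry we may assume $p\in A_E$. Choose $p'\in A_C$. Both $w\in D$ and $z'\in D'$ are adjacent to $p$ and not to $p'$. Claim 1, applied to $S'$ and $p$, forces $D=D'$. Now apply Lemma \ref{L.key} a) to the separator $S'$, the top vertex $p$, the component $D$ and $g=w$. Since $w'\in D$ is adjacent to $p'\in S'\setminus N(w)$, the vertices $w$ and $w'$ are adjacent. This is impossible, because $w\in E$ and $w'\in C$. Claim 2 is proved.

\smallskip
By Claim 2, some full component has $Z_E=\emptyset$. So $S$ lies in the neighbourhood of a vertex and is independent. This holds for every minimal separator.

It remains to show that $E$ is uniform whenever $Z_E=\emptyset$. Otherwise some $g\in E\setminus A_E$ has a neighbour $v\in S$. Let $C\ne E$ be a full component and let $D$ be the component of $G\setminus N[C\cup\{u\}]$ containing $g$. It is a component of $E\setminus A_E$, so it has a neighbour in $A_E$. This neighbour is adjacent to $v$. Thus the minimal separator $N(D)$ is not independent, a contradiction.
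\end{proof}

\section{Basic blocks}\label{S.blocks}

Suppose that $G$ has at least three vertices and that no port carries two leaves. Let $H$ be its core. For $T\subseteq V(H)$, let $\alpha(T)$ be the number of vertices of $T$ that are not ports. Each port in $T$ isolates one leaf, so
\begin{equation}\label{E.core}
\delta_G(T)=1+\alpha(T)-c_H(T).
\end{equation}
Two vertices of $H$ are \emph{twins} if they have the same neighbours in $H$.

\begin{proposition}\label{P.blocks}
Every basic block is unmixed.
\end{proposition}

\begin{proof}
For $M_n$ this is contained in \cite{BMS18}, but one argument covers all the blocks. Let $T$ be a cut set; it contains no leaf. We use two observations.
\begin{itemize}
\item[(i)] Every vertex of $T$ has a neighbour in $H\setminus T$.
\item[(ii)] If $x\in T$ is not a port, then all twins of $x$ are in $T$. Otherwise such a twin would connect all the neighbours of $x$ in $G\setminus T$.
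\end{itemize}
If $H\setminus T$ is connected, then $T$ consists of ports and $\delta_G(T)=0$. Assume that it is disconnected.

In $M_n$ the core is complete bipartite. So $T$ contains one side $L$, and $T=L$ by (i). The other side has $\alpha(L)+1$ vertices, hence $\delta_G(T)=0$.

For the other blocks let $I=\{i:V_i\subseteq T\}$. It contains two non-consecutive indices. By (i), if $i-1,i+1\in I$, then $V_i\cap T=\emptyset$. So $I$ has the form $\{i-1,i+1\}$ or $\{i,i+2,i+3\}$, and $\alpha(T)=\sum_{j\in I}\alpha_j$ by (ii). In the first case $c_H(T)=|V_i|+1=\alpha(T)+1$, as required. In the second case
\[
c_H(T)=|V_{i-1}|+|V_{i+1}|=2\alpha_i+\alpha_{i+2}+\alpha_{i+3},
\]
so $\delta_G(T)=1-\alpha_i$. If $\alpha_i=0$, then $|V_{i+1}|=\alpha_{i+2}=1$, and the vertex of $V_{i+2}$ that is not a port has only one neighbour outside $T$. This is impossible, so $\alpha_i=1$.
\end{proof}

A \emph{connected split} of $G$ is a partition $V(G)=X_1\sqcup X_2$ into two connected sets, each with at least three vertices, such that $N(X_1)$ is complete to $N(X_2)$.

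\begin{proposition}\label{P.prime}
Let $G$ be an unmixed triangle-free graph with at least five vertices. If $G$ has no connected split, then $G$ is a basic block.
\end{proposition}

\begin{proof}
No vertex $v$ carries two leaves, since $c_G(\{v\})\le2$. So the core $H$ is connected and has at least three vertices.

We first show that $H$ has no induced $2K_2$, that is, no two disjoint edges without an edge between them. Otherwise, by \eqref{E.sep}, these two edges lie in different full components of a minimal separator $S$. By Theorem \ref{T.uniform} one of these components, say $E$, is uniform. The set $N(S)\cap E$ is then independent, so $|E|=2$ would make one vertex of $E$ a leaf. As $E$ contains an edge of $H$, we get $|E|\ge3$. The complement of $E$ is connected and contains $S$ and the other edge. Thus $E$ and its complement form a connected split, a contradiction.

\smallskip
\emph{Case 1: $H$ is bipartite}, with sides $L,L'$. Since there is no induced $2K_2$, the sets $N_H(x)$, $x\in L$, form a chain. The largest is $L'$; let $Q$ be the smallest and $P=\{x\in L:N_H(x)=Q\}$.

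Suppose that $Q\ne L'$. Then $H_1=P\cup Q$ and $H_2=(L\setminus P)\cup(L'\setminus Q)$ are connected and have at least two vertices each. The edges between them are all the pairs formed by a vertex of $Q$ and a vertex of $L\setminus P$. If $|H_1|=2$, the vertex of $P$ has degree one in $H$, so it is a port. If $|H_2|=2$, the same holds for the vertex of $L'\setminus Q$. Adding to each $H_i$ the leaves attached to it, we obtain a connected split, a contradiction.

So $H$ is complete bipartite. We now count as in \cite[Proposition 2.3]{BMS18}. Let $\ell,\ell'$ be the numbers of ports in $L,L'$. Both sides are cut sets, whence $|L'|+\ell=|L|+1$ and $|L|+\ell'=|L'|+1$. Up to symmetry, either $\ell=\ell'=1$ and $|L|=|L'|$, or $\ell=2$, $\ell'=0$ and $|L|=|L'|+1$. In both cases $G$ is some $M_n$.

\smallskip
\emph{Case 2: $H$ is not bipartite.} Then $H$ arises from a $5$-cycle by multiplying vertices \cite{CGTT}; we recall the argument. A shortest odd cycle is induced and contains no induced $2K_2$, so it is a $5$-cycle $v_1,\dots,v_5$. Let $V_i$ be the set of vertices of $H$ whose neighbours on the cycle are exactly $v_{i-1}$ and $v_{i+1}$. If $v_i$ were the only neighbour of $x\in V(H)$ on the cycle, then $\{x,v_i\}$ and $\{v_{i+2},v_{i+3}\}$ would form an induced $2K_2$. The same would hold for $\{x,x'\}$ and $\{v_{i+2},v_{i+3}\}$ if $x$ had a neighbour $x'\in V_i$ and none on the cycle. Hence the $V_i$ partition $V(H)$. Each set $V_{i-1}\cup V_{i+1}\subseteq N(v_i)$ is independent. Finally, any $x\in V_i$ and $x'\in V_{i+1}$ are adjacent, as one sees from the edges $\{x,v_{i-1}\}$ and $\{x',v_{i+2}\}$.

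Put $\alpha_i=\alpha(V_i)$. Since $V_{i-1}\cup V_{i+1}$ is a cut set, \eqref{E.core} gives $|V_i|=\alpha_{i-1}+\alpha_{i+1}$. As in the previous proof, $\delta_G(V_i\cup V_{i+2}\cup V_{i+3})=1-\alpha_i$, so $\alpha_i\le1$ by Lemma \ref{L.delta}. Since no $V_i$ is empty, any two indices $i$ with $\alpha_i=0$ are consecutive. So $G$ is $\Pi_9$, $\Pi_{12}$ or $\Pi_{15}$.
\end{proof}

\section{Gluing graphs: the operation \texorpdfstring{$\bowtie$}{join}}\label{S.gluing}

\begin{lemma}\label{L.join}
Let $G=G_1\bowtie G_2$, where $G_1,G_2$ are connected and triangle-free. Assume that the graphs $X_i=G_i\setminus\{p_i,f_i\}$ are connected with at least three vertices, and put $A_i=N_{G_i}(p_i)\setminus\{f_i\}$.
\begin{itemize}
\item[\rm a)] Let $T\subseteq V(G)$ with $A_1\cup A_2\not\subseteq T$. Let $T_i$ be $T\cap X_i$, with $p_i$ added if $A_{3-i}\subseteq T$. Then $\delta_G(T)=\delta_{G_1}(T_1)+\delta_{G_2}(T_2)$.
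\item[\rm b)] If $G$ is unmixed, then so are $G_1$ and $G_2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Write $c_i=c_{G_i}(T_i)$. If neither $A_i$ lies in $T$, then the components of $p_1$ and $p_2$ correspond to a single component of $G\setminus T$. So $c_G(T)=c_1+c_2-1$ and $|T|=|T_1|+|T_2|$. If, say, $A_1\subseteq T$, then the components $\{p_1,f_1\}$ and $\{f_2\}$ disappear and the others are unchanged. So $c_G(T)=c_1+c_2-2$ and $|T|=|T_1|+|T_2|-1$. The formula follows in both cases.

b) Let $U$ be a cut set of $G_1$. Suppose first that $p_1\notin U$. The connected sets $\{p_1,f_1\}$ of $G_1$ and $X_2$ of $G$ have the same neighbours in $X_1$. Hence $U$ is a cut set of $G$ and $\delta_{G_1}(U)=\delta_G(U)=0$. The same argument applies to $G_2$. Since $A_2$ is independent and $X_2$ is connected, each vertex of $A_2$ has a neighbour in $X_2\setminus A_2$. So $A_2$ is a cut set of $G_2$, and $\delta_{G_2}(A_2)=0$.

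Now let $p_1\in U$. Then $A_1\not\subseteq U$, and $T=(U\setminus\{p_1\})\cup A_2$ is a cut set of $G$. By a), $0=\delta_G(T)=\delta_{G_1}(U)+\delta_{G_2}(A_2)=\delta_{G_1}(U)$. Thus $G_1$ is unmixed, and so is $G_2$ by symmetry.
\end{proof}

Let $\tau$ be a tree of blocks. As for the graph-labelled trees of \cite{GP}, the graph $G(\tau)$ can be described without choosing an order on the links. Its vertices are those of the blocks, except for the linked ports and their leaves. Two of them are adjacent if they are joined by a path that alternates between edges of blocks and links.

Deleting a link $\{p,q\}$ leaves two trees of blocks $\tau_p\ni p$ and $\tau_q\ni q$, and $G(\tau)=G(\tau_p)\bowtie G(\tau_q)$. For an unlinked port $p$ we put $\tau_p=\tau$. For any port $p$, let $X_p$ be $G(\tau_p)$ without $p$ and its leaf, and let $A_p$ be the set of neighbours of $p$ in $X_p$.

Fix a block $\beta$ of $\tau$, with core $H$. For $x\in V(H)$ define $B_x\subseteq Y_x\subseteq V(G(\tau))$ by
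\[
(Y_x,B_x)=\begin{cases}
(\{x\},\{x\})&\text{if $x$ is not a port,}\\
(\{x,f\},\{x\})&\text{if $x$ is an unlinked port with leaf $f$,}\\
(X_q,A_q)&\text{if $x$ is linked to $q$.}
\end{cases}
\]
The sets $Y_x$ partition $V(G(\tau))$. If $\{x,x'\}\in E(H)$, then $B_x$ is complete to $B_{x'}$, and there are no other edges between different sets $Y_x$. For a port $p$ of $\beta$,
\[
X_p=\bigcup_{x\ne p}Y_x,\qquad A_p=\bigcup_{x\in N_H(p)}B_x.
\]
Since $H\setminus\{p\}$ is connected, induction on the number of blocks gives the following facts. The graph $G(\tau)$ is connected and triangle-free, its ports are the unlinked ports of $\tau$, and each $X_p$ is connected with at least three vertices. So Lemma \ref{L.join} applies at every link. Also, choosing one vertex in each $B_x$, we see that
\begin{equation}\label{E.induced}
\text{the core of each block of $\tau$ is isomorphic to an induced subgraph of $G(\tau)$.}
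\end{equation}

The next lemma explains the definition of heavy ports. For cut vertices, the condition in part b) appears in \cite[Proposition 5.2]{BMS22}.

\begin{lemma}\label{L.heavy}
Let $p$ be a port of a block $\beta$ of $\tau$.
\begin{itemize}
\item[\rm a)] If $p$ is thick, then $G(\tau)\setminus A_p$ has at least three full components.
\item[\rm b)] The port $p$ is heavy if and only if $A_p$ is contained in a cut set of the graph $X_p$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The graph $H\setminus N_H[p]$ has two components whose neighbourhood is $N_H(p)$. In $M_n$, $n\ge7$, take two twins of $p$. In the other blocks, if $p\in V_i$, take the twin of $p$ and $V_{i+2}\cup V_{i+3}$. The corresponding unions of sets $Y_x$ are two full components of $G(\tau)\setminus A_p$ inside $X_p$, and $Y_p$ is a third.

b) We use induction on the number of blocks of $\tau_p$. If $p$ is thick, the proof of a) shows that $A_p$ is itself a cut set of $X_p$. Up to symmetry, three cases remain.

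Let $\beta=M_6$ and $p=2$, so $p$ is not heavy. The vertex $3\in A_p$ is a leaf of $X_p$ and lies in no cut set of $X_p$.

Let $\beta=M_5$ and $p=2$. Then $A_p=\{3\}$, and the neighbourhood of $3$ in $X_p$ is $B_4$. If $|B_4|=1$, then $3$ lies in no cut set of $X_p$. If $v\ne v'$ are in $B_4$, they are not adjacent; applying \eqref{E.sep} in $X_p$ to $X=\{v\}$ and the component of $v'$ gives a cut set containing $3$. Finally, $|B_4|\ge2$ exactly when $4$ is linked to a block that is not a copy of $M_5$. This is (H2).

Let $\beta=\Pi_9$ and $p=d$, so $A_p=\{a\}\cup B_{d'}$. Let $T\supseteq A_p$ be a cut set of $X_p$. All neighbours of $a$ in $X_p$ are adjacent to $a'$, so $a'\in T$. As $a'$ is the only neighbour of $Y_{d'}$ in $X_p$, the set $T\cap Y_{d'}$ is a cut set of $Y_{d'}$ containing $B_{d'}$. So $Y_{d'}$ is not a single edge and, by induction, $d'$ is linked to a heavy port. Conversely, if $d'$ is linked to a heavy port, there is a cut set $U\supseteq B_{d'}$ of $Y_{d'}$. Then $U\cup\{a,a'\}$ is a cut set of $X_p$, because $a$ and $a'$ have neighbours in both components $\{y\}$ and $Y_s$. This is (H3).
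\end{proof}

\begin{theorem}\label{T.tree}
Let $\tau$ be a tree of blocks. Then $G(\tau)$ is unmixed if and only if $\tau$ is admissible.
\end{theorem}

\begin{proof}
Write $G=G(\tau)$. Suppose that $G$ is unmixed and that $\{p,q\}$ is a link of two heavy ports. By Lemma \ref{L.heavy}, there are cut sets $U_p\supseteq A_p$ of $X_p$ and $U_q\supseteq A_q$ of $X_q$. The set $U_p$ is also a cut set of $G(\tau_p)$, which is unmixed by Lemma \ref{L.join} b). One component of $G(\tau_p)\setminus U_p$ consists of $p$ and its leaf, so $X_p\setminus U_p$ has $|U_p|$ components. The same holds for $q$. Then $U_p\cup U_q$ is a cut set of $G$ with $\delta_G(U_p\cup U_q)=1$, a contradiction.

Conversely, let $\tau$ be admissible and let $T$ be a cut set of $G$. Then
\begin{equation}\label{E.alive}
A_p\cup A_q\not\subseteq T\quad\text{for every link }\{p,q\}.
\end{equation}
Otherwise $T\cap X_p$ and $T\cap X_q$ would be cut sets of $X_p$ and $X_q$, and both ports would be heavy. For a block $\beta$ with core $H$, let $T_\beta=\{x\in V(H):B_x\subseteq T\}$. We have
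\begin{equation}\label{E.sum}
\delta_G(T)=\sum_\beta\delta_\beta(T_\beta).
\end{equation}
In fact, this holds for every set $T$ that contains no leaf and satisfies \eqref{E.alive}, by induction on the number of links. Delete a link and apply Lemma \ref{L.join} a). Passing from $T$ to $T_1,T_2$ does not change the sets $T_\beta$. It also preserves \eqref{E.alive}, which says that no link is contained in $\bigcup_\beta T_\beta$.

By \eqref{E.sum} and Proposition \ref{P.blocks}, it suffices to show that each $T_\beta$ is a cut set of $\beta$. First,
\begin{equation}\label{E.nbr}
\text{every $x\in T_\beta$ has a neighbour in $H\setminus T_\beta$.}
\end{equation}
For a linked port this is \eqref{E.alive}. Any other $x\in T_\beta$ is a vertex of $T$, so it has a neighbour in $G\setminus T$ that is not a leaf. By \eqref{E.nbr}, each port in $T_\beta$ has neighbours in two components of $\beta\setminus T_\beta$, one of which is its leaf.

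Now let $x\in T_\beta$ not be a port, and suppose that all its neighbours in $H\setminus T_\beta$ lie in one component $\Gamma$ of $H\setminus T_\beta$. The neighbours of $x$ in $G\setminus T$ lie in $\bigcup_{z\in\Gamma}(B_z\setminus T)$, so this set is disconnected. This forces $\Gamma=\{z\}$, with $z$ a linked port. In particular, $N_H(z)\subseteq T_\beta$ and $N_H(x)\setminus\{z\}\subseteq T_\beta$. A twin of $z$ would lie in $T_\beta$ and violate \eqref{E.nbr}. The only ports without twins are $d$ and $d'$ in $\Pi_9$, so we may assume $z=d$ and $x=a$. But then $y\in T$, although its only neighbours in $G$ are $a\in T$ and $a'$. This contradiction completes the proof.
\end{proof}

\section{Chains of bipartite blocks}\label{S.chains}

\begin{proposition}\label{P.chains}
The graphs $G(\tau)$, where $\tau$ uses only the blocks $M_m$, are exactly the graphs $G_{n,W}$ with $n\ge5$. Such a graph is unmixed if and only if $W$ satisfies \eqref{E.star}. Under this correspondence, $\tau$ uses only $M_5$ and $M_6$ if and only if $W$ contains no two consecutive integers.
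\end{proposition}

\begin{proof}
We have $M_n=G_{n,\{2,\dots,n-4\}}$. Gluing the port $n-1$ to the port $2$, we get
\[
G_{n,W}\bowtie G_{n',W'}=G_{n+n'-4,\;W\cup(W'+n-4)},
\]
where the labels of the second graph are increased by $n-4$. To check this, let $i\le n-2<j$ with $j-i$ odd. If $i\equiv n\pmod2$, then on both sides $i$ and $j$ are adjacent exactly when $\{i,i+2,\dots,n-4\}\subseteq W$ and $\{n-2,n,\dots,j-3\}\subseteq W'+n-4$. Otherwise they are adjacent on neither side, since $n-3\notin W\cup(W'+n-4)$.

Each $M_m$ has two ports, exchanged by an automorphism. So $\tau$ is given by a sequence $M_{n_1},\dots,M_{n_r}$, and $G(\tau)=G_{n,W}$, where $\{2,\dots,n-4\}$ is divided into runs of $n_1-5,\dots,n_r-5$ elements of $W$, separated by single elements outside $W$. Runs may be empty, and every $W$ arises in this way. This proves the first and last assertions.

The links correspond to the elements $k\in\{2,\dots,n-4\}\setminus W$. The port to the left of the link $k$ satisfies (H1) if and only if $k-1,k-2\in W$. It satisfies (H2) if and only if $k-1\notin W$ and $k-2\in W$. So it is heavy if and only if $k-2\in W$. Likewise, the port to the right is heavy if and only if $k+2\in W$. Hence $\tau$ is admissible exactly when \eqref{E.star} holds, and Theorem \ref{T.tree} applies.
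\end{proof}

For example, $F_m=G_{2m,\{2,4,\dots,2m-4\}}$. The graph $F_3\circ F_2\circ F_3$, shown in \cite[Remark 4.7]{BMS18} not to be unmixed, is $G_{10,\{2,6\}}$; it is the smallest violation of \eqref{E.star}.

\begin{proposition}\label{P.cutsets}
Let $W$ satisfy \eqref{E.star}. The cut sets of $G_{n,W}$ are the sets $T\subseteq\{2,\dots,n-1\}$ that contain no two consecutive integers and satisfy, for all $k\in W$,
\begin{equation}\label{E.arrows}
k+2\in T\ \Rightarrow\ k\in T,\qquad k+1\in T\ \Rightarrow\ k+3\in T.
\end{equation}
\end{proposition}

\begin{proof}
The graph $G=G_{n,W}$ is unmixed (for $n\le4$ it is a path). So $T$ is a cut set if and only if $c_G(T)=|T|+1$. Removing $T$ from the path $1,\dots,n$ leaves at most $|T|+1$ intervals, with equality exactly when $T\subseteq\{2,\dots,n-1\}$ has no two consecutive elements. Such a set $T$ is therefore a cut set if and only if every edge $\{i,j\}$ with $i<t<j$ for some $t\in T$ meets $T$.

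For the edges $\{k,k+3\}$, $k\in W$, this condition is \eqref{E.arrows}. Conversely, assume \eqref{E.arrows} and let $\{i,j\}$ be an edge with $i<t<j$ and $t\in T$. Then $i,i+2,\dots,j-3\in W$. If $t\equiv i\pmod 2$, we obtain $t-2,t-4,\dots,i\in T$ in turn. Otherwise we obtain $t+2,t+4,\dots,j\in T$.
\end{proof}

\section{The main theorems}\label{S.main}

\begin{theorem}\label{T.unmixed}
Let $G$ be a connected triangle-free graph with at least five vertices. Then $J_G$ is unmixed if and only if $G\cong G(\tau)$ for an admissible tree of blocks $\tau$.
\end{theorem}

\begin{proof}
By Theorem \ref{T.tree}, we only need to show that an unmixed $G$ has the form $G(\tau)$. We use induction on $|V(G)|$. If $G$ has no connected split, it is a basic block by Proposition \ref{P.prime}.

Otherwise let $X_1\sqcup X_2$ be a connected split and $A_i=N(X_{3-i})\subseteq X_i$. These two sets are complete to each other, hence independent. Form $G_i$ from $X_i$ by adding a vertex $p_i$ complete to $A_i$ and a leaf at $p_i$. Then $G=G_1\bowtie G_2$. Each $G_i$ is connected and triangle-free, satisfies $5\le|V(G_i)|<|V(G)|$, and is unmixed by Lemma \ref{L.join} b). By induction $G_i\cong G(\tau_i)$, and $p_i$ is an unlinked port of $\tau_i$. Linking $p_1$ to $p_2$ gives the required tree.
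\end{proof}

\begin{theorem}\label{T.bipartite}
Let $G$ be a connected graph with $n\ge2$ vertices which is bipartite or, more generally, has no triangle and no induced $\Theta$. Then $J_G$ is unmixed if and only if $G\cong G_{n,W}$ for some $W$ satisfying \eqref{E.star}.
\end{theorem}

\begin{proof}
For $n\le4$, the graph $G$ is either the path $G_{n,\emptyset}$, which is unmixed, or one of $K_{1,3}$ and $C_4$, which are not. Let $n\ge5$. The cores of $\Pi_9,\Pi_{12},\Pi_{15}$ contain an induced $\Theta$, so by \eqref{E.induced} these blocks cannot occur in a tree of blocks for $G$. Now apply Theorem \ref{T.unmixed} and Proposition \ref{P.chains}.
\end{proof}

\begin{theorem}\label{T.CM}
For a connected triangle-free graph $G$ with $n\ge2$ vertices, the following are equivalent:
\begin{itemize}
\item[\rm a)] $J_G$ is Cohen-Macaulay;
\item[\rm b)] $\mathcal D(J_G)$ is connected and $G$ has no induced $\Theta$;
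\item[\rm c)] $G$ has the form \eqref{E.BMS};
\item[\rm d)] $G$ is accessible;
\item[\rm e)] $G\cong G_{n,W}$, where $W$ satisfies \eqref{E.star} and contains no two consecutive integers.
\end{itemize}
In particular, these conditions force $G$ to be bipartite.
\end{theorem}

\begin{proof}
For bipartite graphs, a), b), c) and d) are equivalent by \cite[Theorem 6.1]{BMS18}. The graphs in c) are bipartite, so c) implies a) and b). A graph as in b) is unmixed, hence bipartite by Theorem \ref{T.bipartite}, so b) implies c). The implication a) $\Rightarrow$ d) is \cite[Theorem 3.5]{BMS22}.

d) $\Rightarrow$ e): If $n\le4$, then $G$ is a path. Otherwise $G\cong G(\tau)$ by Theorem \ref{T.unmixed}. Suppose that $\tau$ has a thick port $p$. By Lemma \ref{L.heavy} a), $A_p$ is a cut set and $c_G(A_p\setminus\{t\})\le c_G(A_p)-2$ for every $t\in A_p$. So $\delta_G(A_p\setminus\{t\})>0$ for every such $t$, contradicting accessibility. Hence all blocks are copies of $M_5$ or $M_6$, and Proposition \ref{P.chains} gives e).

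e) $\Rightarrow$ c): The graph $G_{n,W}$ is bipartite and unmixed, so it suffices to show that it is accessible. Draw arrows $k+2\to k$ and $k+1\to k+3$ for all $k\in W$. Every arrow joins integers that differ by $2$. A directed cycle would therefore contain both $t\to t+2$ and $t+2\to t$ for some $t$, giving $t-1,t\in W$. So there is no directed cycle, and every non-empty cut set $T$ has an element $t$ that receives no arrow from $T$. By Proposition \ref{P.cutsets}, $T\setminus\{t\}$ is a cut set.
\end{proof}

\begin{example}\label{Ex.dual}
For triangle-free graphs, a connected dual graph does not imply Cohen-Macaulayness. By the proof of Proposition \ref{P.blocks}, the cut sets of $\Pi_9$ are the eight subsets of $\{d,d',s\}$ together with
\begin{gather*}
\{a,d'\},\ \{a',d\},\ \{a,a'\},\ \{a,d',s\},\ \{a',d,s\},\ \{a,a',d\},\ \{a,a',d'\},\\
\{s,y,d\},\ \{s,y,d'\},\ \{s,y,d,d'\}.
\end{gather*}
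In an unmixed graph, cut sets $T$ and $T\cup\{t\}$ give adjacent vertices of the dual graph \cite[Theorem 5.2 b)]{BMS18}. Every cut set of $\Pi_9$ other than $\{a,a'\}$ can be reduced to $\emptyset$ through cut sets, one vertex at a time, and $\{a,a'\}$ is adjacent to $\{a,a',d\}$. So $\mathcal D(J_{\Pi_9})$ is connected, while $J_{\Pi_9}$ is not Cohen-Macaulay by Theorem \ref{T.CM}.

The graph $\Pi_9$ is bicyclic. Unmixed bicyclic graphs that are not Cohen-Macaulay were found by Rinaldo \cite{R13,R19}, and we claim no novelty for this single graph. We do not determine here which of the non-bipartite graphs $G(\tau)$ have a connected dual graph.
\end{example}

We now answer the questions of \cite[Remark 5.6]{BMS18} and \cite{L}.

\begin{corollary}
Let $G$ be a connected bipartite graph with $J_G$ unmixed. Then the intersection of any two cut sets of $G$ is a cut set. Moreover, $G$ has a Hamiltonian path and $J_G$ is of K\"onig type.
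\end{corollary}

\begin{proof}
By Theorem \ref{T.bipartite}, $G\cong G_{n,W}$ with $W$ satisfying \eqref{E.star}. The conditions in Proposition \ref{P.cutsets} are preserved by intersections. The path $1,\dots,n$ is Hamiltonian, and the binomial edge ideal of a graph with a Hamiltonian path is of K\"onig type by \cite[Proposition 3.6]{HHM}.
\end{proof}

The first two conclusions fail for $\Pi_9$: it has three leaves, and $\{a,d'\}\cap\{a,a'\}$ is not a cut set.

In the last corollary, part a) extends \cite[Theorem 4.2]{SS} from Cohen-Macaulay to unmixed ideals, and part b) answers \cite[Question 5.5]{SS} in the negative.

\begin{corollary}
Let $G$ be a connected triangle-free graph.
\begin{itemize}
\item[\rm a)] If $J_G$ is unmixed and $G$ has no $4$-cycle, then $G$ is a path.
\item[\rm b)] If $J_G$ is Cohen-Macaulay, then every induced cycle of $G$ has length four.
\end{itemize}
\end{corollary}

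\begin{proof}
a) We may assume that $G$ has at least five vertices, so $G\cong G(\tau)$. The core of every block other than $M_5$ contains a $4$-cycle. By \eqref{E.induced}, all blocks of $\tau$ are copies of $M_5$, and $G$ is a path.

b) By Theorem \ref{T.CM}, $G$ has the form \eqref{E.BMS}. Both $\ast$ and $\circ$ glue along a single vertex, so an induced cycle lies in one of the graphs $F_m$. These are bipartite and their cores have no induced $2K_2$, so the cycle has length four.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS} D. Bolognini, A. Macchia, G. Rinaldo, F. Strazzanti, \emph{Cohen-Macaulay binomial edge ideals of small graphs}, J. Algebra 638 (2024), 189--213.

\bibitem{BMS18} D. Bolognini, A. Macchia, F. Strazzanti, \emph{Binomial edge ideals of bipartite graphs}, European J. Combin. 70 (2018), 1--25.

\bibitem{BMS22} D. Bolognini, A. Macchia, F. Strazzanti, \emph{Cohen-Macaulay binomial edge ideals and accessible graphs}, J. Algebraic Combin. 55 (2022), 1139--1170.

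\bibitem{BMS26} D. Bolognini, A. Macchia, F. Strazzanti, \emph{A combinatorial characterization of Cohen-Macaulay binomial edge ideals}, arXiv:2612.39710.

\bibitem{CGTT} F. R. K. Chung, A. Gy\'arf\'as, Z. Tuza, W. T. Trotter, \emph{The maximum number of edges in $2K_2$-free graphs of bounded degree}, Discrete Math. 81 (1990), 129--135.

\bibitem{C} W. H. Cunningham, \emph{Decomposition of directed graphs}, SIAM J. Algebraic Discrete Methods 3 (1982), 214--228.

\bibitem{GP} E. Gioan, C. Paul, \emph{Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs}, Discrete Appl. Math. 160 (2012), 708--733.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

\bibitem{HHM} J. Herzog, T. Hibi, S. Moradi, \emph{Graded ideals of K\"onig type}, Trans. Amer. Math. Soc. 375 (2022), 301--323.

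\bibitem{L} A. LaClair, \emph{Invariants of binomial edge ideals via linear programs}, arXiv:2304.13299.

\bibitem{O} M. Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{RR} A. Rauf, G. Rinaldo, \emph{Construction of Cohen-Macaulay binomial edge ideals}, Comm. Algebra 42 (2014), 238--252.

\bibitem{R13} G. Rinaldo, \emph{Cohen-Macaulay binomial edge ideals of small deviation}, arXiv:1209.4972.

\bibitem{R19} G. Rinaldo, \emph{Cohen-Macaulay binomial edge ideals of cactus graphs}, J. Algebra Appl. 18 (2019), 1950072.

\bibitem{SS} K. Saha, I. Sengupta, \emph{Cohen-Macaulay property of binomial edge ideals with girth of graphs}, J. Algebra 658 (2024), 533--555.

\end{thebibliography}

\end{document}
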